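\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbf R}
\newcommand\E{\mathbf E}
\renewcommand\P{\mathbf P}
\newcommand\B{\mathscr B}
\newcommand\CE{\mathcal E}
\newcommand\CN{\mathcal N}
\newcommand\CR{\mathcal R}
\newcommand\CD{\mathcal D}
\newcommand\CG{\mathcal G}
\newcommand\CK{\mathcal K}
\newcommand\eps{\varepsilon}
\newcommand\jb[1]{\langle #1\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Non-Uniqueness of Invariant Measures for the\\ Stochastic Ginzburg-Landau Equation on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

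\begin{document}
\maketitle

\begin{abstract}
Eckmann and Hairer constructed an invariant measure, in a weighted topology, for the Ginzburg-Landau equation on the line with band-limited noise that decays at infinity. They raised the question of its uniqueness. We show that uniqueness fails for every real forcing in their class, and that there is always an invariant measure of finite mean energy. If the forcing acts only on high frequencies and decays like a power, the real-valued equation alone has at least four ergodic invariant measures, and these are Radon measures for the uniform norm. Neither result requires the noise to be small.
\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\tag{SGL}\label{SGL}
du=\Delta u\,dt+f(u)\,dt+Q\,dW(t),\qquad f(u)=(1-|u|^2)u,\qquad u(0)=\xi,
\end{equation}
in the setting of Eckmann and Hairer \cite{EHa}. The phase space $\B$ consists of the bounded uniformly continuous complex functions on $\R$, and $W$ is the cylindrical Wiener process on the real space $L^2(\R)$. The forcing is $Qg=\phi_1\star(\phi_2g)$. Here $\hat\phi_1\in C_0^\infty$ is nonnegative and not identically zero, and $\phi_2$ is smooth with
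\begin{equation}\label{decay}
|\phi_2(x)|\le c\jb x^{-1/2-\beta},\qquad \jb x=\sqrt{1+x^2},
\end{equation}
for some $c,\beta>0$. We assume throughout that the forcing is \emph{real}, meaning that $\hat\phi_1$ is even and $\phi_2$ is real-valued.

The main theorem of \cite{EHa} provides one invariant measure for \eqref{SGL}, after the uniform topology has been replaced by a weighted one. In the remark following it, the authors announce the project of proving uniqueness. They single out forcings confined to a finite band of frequencies which need not contain the unstable modes. Existence was later extended to homogeneous noise in \cite{Rou}. The results we know that go beyond existence use one of the following features.
\begin{itemize}
\item[\it a.] The domain is bounded. Uniqueness then holds for very degenerate noises \cite{EHb,HM,BS}, including noise that acts only on high frequencies.
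\item[\it b.] The domain is unbounded, but the drift is damped or dissipative \cite{NZ,SZZ,AT}. The closest result is that of Nersesyan and Zhao \cite{NZ}. They prove exponential mixing on the line with spatially decaying noise when the linear instability is replaced by a damping.
\item[\it c.] The equation has a Gibbs structure; see \cite{BDV} and its references.
\end{itemize}
Equation \eqref{SGL} has none of these features, and we show that its invariant measure is not unique. Define the energy
\[
\CE(u)=\int_\R\bigl(|u'|^2+(1-|u|^2)^2\bigr)\,dx\in[0,\infty].
\]

\begin{theorem}\label{thA}
For every real forcing as above, \eqref{SGL} has an invariant measure $\mu$ such that
\begin{equation}\label{energy}
\int\CE\,d\mu\le\tfrac12\|\phi_1\|_2^2\|\phi_2\|_2^2
\end{equation}
and such that $\mu$ is singular to its image under $u\mapsto-u$. This image is also invariant, so the invariant measure is never unique.
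\end{theorem}

The proof uses the fact that a real forcing leaves the real functions invariant. One might therefore hope to recover uniqueness by restricting the equation to them. Our second result shows that this fails too, in the regime singled out in \cite{EHa}. For $\sigma=(\sigma_-,\sigma_+)\in\{-1,1\}^2$, put
\[
\B_\sigma=\{u\in\B:\ u\text{ is real and }u(x)\to\sigma_\pm\text{ as }x\to\pm\infty\}.
\]
Write $S=\phi_2^2$. We say that the forcing \emph{decays like a power} if, for some $p>1$ and $S_0>0$,
\begin{equation}\label{power}
S'(x)\sim-pS_0\operatorname{sgn}(x)\,|x|^{-p-1}\qquad\text{as }|x|\to\infty.
\end{equation}
An example is $\phi_2=c\jb x^{-1/2-\beta}$ with arbitrary $c,\beta>0$.

\begin{theorem}\label{thB}
Assume \eqref{power} and that $\hat\phi_1$ vanishes on $(-5,5)$. Then each of the four sets $\B_\sigma$ carries an ergodic invariant measure of \eqref{SGL}. These measures are Radon measures for the uniform norm.
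\end{theorem}

The mechanism is that fronts between the phases $\pm1$ are attracted by the noise. A front at a distant point $X$ behaves like a diffusion with generator
\[
\tfrac12aS(X)\partial_X^2+bS'(X)\partial_X,
\]
where $a$ and $b$ depend only on $\phi_1$. Its stationary density $S^{2b/a-1}$ is integrable at infinity exactly when $2pb>(p+1)a$. We prove that this inequality prevents fronts from escaping in the full equation, whatever the noise does near the origin. We also prove that $b\ge a$ for high-frequency forcing.

\begin{remark}
Several tools are taken from earlier work. A limiting diffusion of the above form was derived by Funaki \cite{Fun} for a single front under weak, modulated space-time white noise. The corrector in Proposition~\ref{diffusion} is of the type constructed for that problem by Xu, Zhao and Zhou \cite{XZZ}. The subsolution in Section~\ref{sec:four} follows the pattern of Fife and McLeod \cite{FM}. Lyapunov functions that are singular on an invariant subspace have been used to prove non-uniqueness for other systems \cite{CZH,BBP}. Those arguments rest on a positive transverse Lyapunov exponent, which Theorem~\ref{thA} does not need.
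\end{remark}

\begin{remark}
We do not treat non-real forcings. We also do not decide whether the real-valued equation has a unique invariant measure when $2pb\le(p+1)a$, or whether the four measures of Theorem~\ref{thB} are its only ergodic ones.
\end{remark}

Section~\ref{sec:apriori} collects a priori bounds, and Section~\ref{sec:energy} proves Theorem~\ref{thA}. In Section~\ref{sec:front} we analyse a single distant front. Section~\ref{sec:four} compares the full solution with such a front and proves Theorem~\ref{thB}, in the more general form of Theorem~\ref{thC}. Two deterministic arguments are deferred to the appendix.

\subsection{Definitions and notations}

We write $\|\cdot\|$ for the uniform norm, $\|\cdot\|_2$ for the $L^2$ norm, $(g,h)=\int gh\,dx$, and $\hat g(k)=\int e^{-ikx}g(x)\,dx$. The space of real continuous functions vanishing at infinity is $C_0(\R)$. Unnumbered constants $C$, and constants $C_n$ depending on an exponent $n$, may vary between occurrences. A quantity is $O(R^{-\infty})$ if it is $O(R^{-n})$ for every $n$.

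Let $\B_\rho$ be the set $\B$ with the norm $\|\rho u\|$, where $\rho=\jb x^{-1}$. This space is separable, and its Borel $\sigma$-field is generated by the point evaluations. The same holds for all the weights of \cite{EHa}. An \emph{invariant measure} is a probability measure on this $\sigma$-field that is fixed by the transition semigroup of \eqref{SGL}. The notion thus agrees with that of \cite{EHa} and does not depend on the weight.

\section{A Priori Bounds}\label{sec:apriori}

\subsection{The stochastic convolution}

Set $L=\Delta-1$. For an operator $\Gamma$, put $Z_\Gamma(t)=\int_0^te^{L(t-s)}\Gamma\,dW(s)$, and write $Z=Z_Q$.

\begin{lemma}\label{conv}
Let $H$ be either $H^4(\R)$ or the Hilbert space with norm $\|\jb x^{\beta/2}g\|_{H^4}$. If $\Gamma:L^2\to H$ is Hilbert-Schmidt, then $Z_\Gamma$ has continuous paths in $H$ and, for every $n\ge1$,
\[
\sup_{j\ge0}\ \E\sup_{t\in[j,j+1]}\|Z_\Gamma(t)\|_H^n\le C_n\|\Gamma\|_{\rm HS}^n .
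\]
The operator $Q$ is Hilbert-Schmidt into both spaces.
\end{lemma}

\begin{proof}
Translation by $y$ has norm at most $C\jb y^{\beta/2}$ on $H$. Hence $e^{Lt}$ is a strongly continuous semigroup on $H$ with norm at most $Ce^{-t/2}$. This bounds the moments of the Gaussian variable $Z_\Gamma(j)$ uniformly in $j$. The factorization method \cite[Chapters 5 and 7]{DPZ} gives continuity and the bound on $[0,1]$. The bound on $[j,j+1]$ follows because $Z_\Gamma(j+t)-e^{Lt}Z_\Gamma(j)$ is a copy of $Z_\Gamma(t)$. Finally, $Q$ has kernel $\phi_1(x-y)\phi_2(y)$, where $\phi_1$ is a Schwartz function and $\jb y^{\beta/2}\phi_2\in L^2$ by \eqref{decay}.
\end{proof}

\subsection{Time averages and limits at infinity}

We use the following results of \cite[Sections 3 and 5]{EHa}. For each $\xi\in\B$, equation \eqref{SGL} has a unique global mild solution $u=u_\xi$, which is Markov. It is given pathwise by $u=v+Z$, where
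\begin{equation}\label{veq}
\partial_tv=\Delta v+f(v+Z)+Z,\qquad v(0)=\xi,
\end{equation}
holds classically for $t>0$. Moreover, for some constants $C$ and $\kappa$,
\begin{align}
\|v(t)\|&\le e^{-t}\|\xi\|+C\int_0^te^{-(t-s)}(1+\|Z(s)\|)^3\,ds,\label{vbound}\\
\|\rho(u_\xi(t)-u_{\xi'}(t))\|&\le e^{\kappa t}\|\rho(\xi-\xi')\|.\label{feller}
\end{align}

\begin{lemma}\label{KB}
For every Lipschitz function $\xi\in\B$ there is an invariant measure $\mu_\xi$ such that
\[
\int F\,d\mu_\xi\le\limsup_{n\to\infty}\frac1n\int_0^n\E F(u_\xi(t))\,dt
\]
for all lower semicontinuous $F:\B_\rho\to[0,\infty]$.
\end{lemma}

\begin{proof}
By \eqref{vbound} and Lemma~\ref{conv}, all moments of $\|u(t)\|$ are bounded in $t$. Duhamel's formula for \eqref{veq} on $[\max(t-1,0),t]$, together with $\|\partial_xe^{\Delta s}g\|\le s^{-1/2}\|g\|$, then bounds $\E\|\partial_xu(t)\|$ uniformly in $t$. The sets $\{\|u\|\le K,\ \operatorname{Lip}(u)\le K\}$ are compact in $\B_\rho$. So the time averages of the laws of $u(t)$ are tight, and a subsequence converges weakly to some $\mu_\xi$. The semigroup is Feller on $\B_\rho$ by \eqref{feller}, so $\mu_\xi$ is invariant by the Krylov-Bogoliubov argument. The inequality follows from the portmanteau theorem.
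\end{proof}

Let $y_t$ denote the flow of the real equation $\dot y=f(y)$.

\begin{lemma}\label{limits}
Almost surely, for all real $\xi\in\B$ and all $t\ge0$,
\[
y_t\bigl(\liminf_{x\to\infty}\xi(x)\bigr)\le\liminf_{x\to\infty}u(t,x)\le\limsup_{x\to\infty}u(t,x)\le y_t\bigl(\limsup_{x\to\infty}\xi(x)\bigr),
\]
and likewise at $-\infty$. In particular, a solution that starts in $\B_\sigma$ stays there.
\end{lemma}

\begin{proof}
Let $y$ solve $\dot y=f(y)-\eps$ with $y(0)=\liminf\xi-\eps$. By Lemma~\ref{conv}, $Z(s,x)\to0$ as $x\to\infty$, uniformly for $s\le t$. So the last assertion of Lemma~\ref{comparison} applies on $[x_0,\infty)$ for large $x_0$, and gives $\liminf_xu(t,x)\ge y(t)$. Now let $\eps\to0$. The other bounds follow by changing the sign of $u$ or of $x$.
\end{proof}

\section{An Invariant Measure of Finite Energy}\label{sec:energy}

We start the solution from the constant function $i$ and use the logarithm of its imaginary part in a Lyapunov function.

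\begin{lemma}\label{lyap}
For $\xi\equiv i$ and every $T>0$,
\[
\frac1T\int_0^T\E\,\CE(u(t))\,dt\le\tfrac12\|\phi_1\|_2^2\|\phi_2\|_2^2.
\]
\end{lemma}

\begin{proof}
Since the noise is real, $w=\Im u$ is a classical solution of
\[
\partial_tw=w''+(1-|u|^2)w,\qquad w(0)=1.
\]
By the maximum principle, $w$ is bounded away from zero on every finite time interval. Therefore
\[
h=\tfrac12(|u|^2-1)-\log w
\]
is well defined. It vanishes at $t=0$, and $h\ge\frac12(w^2-1)-\log w\ge0$.

The martingale part of $u(t,x)$ has quadratic variation $q(x)t$, where $q=\phi_1^2\star\phi_2^2$. Since $|u|^2(1-|u|^2)-(1-|u|^2)=-(1-|u|^2)^2$, It\^o's formula gives
\[
dh=\Bigl(\tfrac12(|u|^2)''-|u'|^2-(1-|u|^2)^2-\frac{w''}w+\frac q2\Bigr)dt+\Re u\;Q\,dW .
\]
For a real $\chi\in C_0^\infty$, integration by parts yields
\[
\int\chi^2\frac{w''}w=\int\Bigl(\chi\frac{w'}w-\chi'\Bigr)^2-\int\chi'^2\ge-\int\chi'^2 .
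\]
Integrate $dh$ against $\chi^2$ and take expectations. The stochastic integral has mean zero because the moments of $\|u(t)\|$ are bounded. We obtain
\begin{multline*}
\frac1T\,\E\int_0^T\!\!\int\chi^2\bigl(|u'|^2+(1-|u|^2)^2\bigr)\,dx\,dt\\
\le\frac12\int\chi^2q+\int\chi'^2+\frac12\sup_t\E\|u(t)\|^2\int|(\chi^2)''| .
\end{multline*}
Take $\chi(0)=1$, replace $\chi$ by $\chi(\cdot/R)$, and let $R\to\infty$. The last two terms are $O(1/R)$, and $\int q=\|\phi_1\|_2^2\|\phi_2\|_2^2$. Fatou's lemma gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
The energy is lower semicontinuous on $\B_\rho$, and the set $\{\Im u\ge0\}$ is closed. By Lemmas~\ref{KB} and \ref{lyap}, the invariant measure $\mu_i$ satisfies \eqref{energy} and is carried by this set. If $u\in\B$ is real and has finite energy, then $1-u^2\in H^1$, so $u$ lies in one of the $\B_\sigma$.

Let $\B^\pm$ be the union of the two sets $\B_\sigma$ with $\sigma_+=\pm1$, and let $\nu$ be the restriction of $\mu_i$ to $\B^-$. The image of $\nu$ under the semigroup is dominated by $\mu_i$ and has the same mass as $\nu$. By Lemma~\ref{limits} it is carried by $\B^-$. It therefore equals $\nu$, so both $\nu$ and $\mu_i-\nu$ are fixed by the semigroup.

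The map $\iota(u)=-u$ preserves $\CE$. It also preserves invariance, since $-u$ solves \eqref{SGL} with $-W$ in place of $W$. Hence $\mu=\mu_i-\nu+\iota_*\nu$ is an invariant measure satisfying \eqref{energy}. It is carried by
\[
\{\Im u\ge0,\ \Im u\not\equiv0\}\cup\B^+,
\]
and this set is disjoint from its image under $\iota$.
\end{proof}

\section{Motion of a Distant Front}\label{sec:front}

From here on, all solutions of the nonlinear equations are real.

\subsection{The position of a front}

The stationary fronts are $m_X=m(\cdot-X)$, where $m(x)=\tanh(x/\sqrt2)$. The linearization at $m$ is
\[
A=\Delta+f'(m)=\Delta-2+V,\qquad V=3(1-m^2).
\]
This is a P\"oschl-Teller operator. Its spectrum in $L^2$ is $\{0,-\frac32\}\cup(-\infty,-2]$, and its kernel is spanned by $m'$. Put $N=\|m'\|_2^2=2\sqrt2/3$ and $Pg=N^{-1}(m',g)m'$.

For $g$ of at most linear growth, Duhamel's formula reads
\begin{equation}\label{duhamel}
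e^{At}g=h(t)+\int_0^te^{A(t-s)}Vh(s)\,ds,\qquad h(t)=e^{(\Delta-2)t}g .
\end{equation}
By the spectral theorem, $(1-P)e^{At}$ maps $L^2$ to $H^1\subset L^\infty$ with norm at most $C(1+t^{-1/2})e^{-3t/2}$. Inserting this in \eqref{duhamel} gives
\begin{equation}\label{gap}
\|(1-P)e^{At}g\|\le Ce^{-3t/2}\|g\|.
\end{equation}

Let $\Phi_t$ be the flow of $\partial_tu=\Delta u+f(u)$ on $m+C_0(\R)$. On that space, define $d(u)=\inf_X\|u-m_X\|$ and $\CN_\eps=\{d<\eps\}$. Derivatives with respect to $u$ are Fr\'echet derivatives for the uniform norm. The next statement is a form of the classical stability theorem for fronts \cite{FM,Hen}; see also \cite{Fun,XZZ}. We prove it in the appendix.

\begin{proposition}\label{phase}
There are $\eps_0>0$, $K_0\ge1$ and a smooth map $\Theta:\CN_{\eps_0}\to\R$ such that $w_t(u)=\Phi_t(u)-m_{\Theta(u)}$ satisfies
\[
\|w_t(u)\|\le K_0e^{-t}d(u),\qquad \|D^j\Theta(u)\|+e^t\|D^jw_t(u)\|\le K_0\quad(1\le j\le6)
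\]
for all $u\in\CN_{\eps_0}$ and $t\ge0$. The map $\Theta$ is constant along the flow and equivariant under translations. Furthermore,
\begin{equation}\label{derivs}
D\Theta(m)[g]=-\frac{(m',g)}N,\qquad D^2\Theta(m)[g,g]=\frac6N\int_0^\infty\bigl(mm',(e^{At}g)^2\bigr)\,dt .
\end{equation}
\end{proposition}

Write $\phi_1^z=\phi_1(\cdot-z)$.

\begin{lemma}\label{local}
If $g\in C_0(\R)$ and $|g|\le|\phi_1^z|$, then for every $n$,
\[
|D\Theta(m)[g]|+|D^2\Theta(m)[g,g]|\le C_n\jb z^{-n}.
\]
\end{lemma}

\begin{proof}
The bound on the first derivative is immediate. Since $(mm',m'^2)=0$, the integrand in \eqref{derivs} is bounded in modulus by $Ce^{-t}$, by \eqref{gap}. Since $f'\le1$, we also have
\[
|e^{At}g|\le e^te^{\Delta t}|g|\le C_ne^{2t}\jb{x-z}^{-5n},
\]
which bounds the integrand by $C_ne^{4t}\jb z^{-10n}$. The geometric mean of these two bounds, with weights $\frac9{10}$ and $\frac1{10}$, is $C_ne^{-t/2}\jb z^{-n}$.
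\end{proof}

The functions
\[
\alpha(z)=\bigl(D\Theta(m)[\phi_1^z]\bigr)^2,\qquad\theta(z)=\tfrac12D^2\Theta(m)[\phi_1^z,\phi_1^z]
\]
therefore decay rapidly. The function $\theta$ is odd, because $mm'$ is odd while $\phi_1$ and $V$ are even. The constants mentioned in the introduction are
\begin{equation}\label{ab}
a=\int\alpha(z)\,dz,\qquad b=\int z\,\theta(z)\,dz .
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{aformula}
a=\frac1{2\pi N^2}\int\hat\phi_1(k)^2\,\widehat{m'}(k)^2\,dk>0,\qquad \widehat{m'}(k)=\frac{\sqrt2\,\pi k}{\sinh(\pi k/\sqrt2)} .
\end{equation}

\subsection{Estimate on the drift}

The contribution of a frequency $k$ to $a$ is exponentially small in $k$. We now show that its contribution to $b$ is positive and of order $k^{-2}$.

\begin{lemma}\label{highfreq}
If $\hat\phi_1$ vanishes on $(-5,5)$, then $b\ge a$.
\end{lemma}

\begin{proof}
Put $J=mm'$, $E_0=e^{At}e^{ikx}$ and $E_1=-i\partial_kE_0=e^{At}(xe^{ikx})$. We have $e^{At}\phi_1^z=\frac1{2\pi}\int\hat\phi_1E_0e^{-ikz}\,dk$. Plancherel's theorem in $z$ gives
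\[
\int z\,(e^{At}\phi_1^z)^2\,dz=\frac1{2\pi}\int\hat\phi_1^2\,\Re(E_1\overline{E_0})\,dk,
\]
because the term containing $\hat\phi_1'$ is purely imaginary. Hence
\begin{equation}\label{bformula}
b=\frac3{2\pi N}\int\hat\phi_1(k)^2I(k)\,dk,\qquad I(k)=\int_0^\infty\Re\,(J,E_1\overline{E_0})\,dt .
\end{equation}
The exchanges of integrals are justified by the proof of Lemma~\ref{local} and by the bounds below.

Let $|k|\ge5$ and $\lambda=k^2+2$, so that $\lambda\ge27$ and $2|k|/\lambda\le10/27$. Split $E_j=h_j+r_j$ according to \eqref{duhamel}, with
\[
h_0=e^{-\lambda t}e^{ikx},\qquad h_1=(x+2ikt)h_0 .
\]
Since $\int xJ=\frac12\int(1-m^2)=\sqrt2$, the product $h_1\overline{h_0}$ contributes $1/(\sqrt2\,\lambda)$ to $I(k)$.

For the other terms we use $|J|\le V/(3\sqrt2)$ and the values
\[
\|V\|_2^2=12\sqrt2,\qquad\|xV\|_2^2=2\sqrt2\,(\pi^2-6),\qquad\|J\|_2^2=\frac{2\sqrt2}{15},\qquad\|J\|^2=\frac2{27}.
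\]
Thus $\|V\|_2\le4.2$, $\|xV\|_2\le3.4$, $\|J\|_2\le0.44$, $\|xJ\|_2\le0.8$ and $\|J\|\le0.28$. Integrating over $t\in(0,\infty)$, we get
\[
\int\|Vh_0\|_2\le\frac{4.2}\lambda,\quad\int\|Vh_1\|_2\le\frac5\lambda,\quad\int\|Jh_0\|_2\le\frac{0.44}\lambda,\quad\int\|Jh_1\|_2\le\frac1\lambda .
\]
The spectral theorem gives
\[
\sup_t\|r_j\|_2\le\int\|Vh_j\|_2,\qquad\int\|(1-P)r_j\|_2\le\frac23\int\|Vh_j\|_2 .
\]
So the terms $h_1\overline{r_0}$ and $r_1\overline{h_0}$ together contribute at most $(4.2+0.44\cdot5)\lambda^{-2}=6.4\,\lambda^{-2}$ in modulus. In the term $r_1\overline{r_0}$, the part $Pr_1\overline{Pr_0}$ drops out because $(J,m'^2)=0$. What remains is $((1-P)r_1)\overline{r_0}+(Pr_1)\overline{(1-P)r_0}$, which contributes at most $0.28\cdot\frac43\cdot4.2\cdot5\,\lambda^{-2}=7.84\,\lambda^{-2}$. Altogether,
\[
I(k)\ge\frac1\lambda\Bigl(\frac1{\sqrt2}-\frac{14.24}{27}\Bigr)\ge\frac1{6\lambda}.
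\]
On the other hand, $\lambda\,\widehat{m'}(k)^2$ decreases in $|k|\ge5$ and is less than $10^{-4}$ at $k=5$. Thus $3NI(k)\ge\widehat{m'}(k)^2$ on the support of $\hat\phi_1$. Comparing \eqref{aformula} with \eqref{bformula} finishes the proof.
\end{proof}

\subsection{An auxiliary process}\label{sec:aux}

Assume \eqref{power}. It implies $S(x)\sim S_0|x|^{-p}$. We follow a front placed near a large point $R$ for a time of at most
\[
T=R^{p+2}.
\]
Fix smooth functions $\chi_0,\chi_1$ with values in $[0,1]$. Let $\chi_0$ vanish on $(-\infty,\frac18]$ and equal $1$ on $[\frac14,\infty)$. Let $\chi_1$ have compact support and equal $1$ on $[\frac13,3]$. For a constant $\delta$ to be fixed in Lemma~\ref{tube}, put
\[
\chi(x)=\chi_0(x/R),\qquad g(t,x)=2\bigl(2\delta e^{-t}+e^{-R/12}\bigr)\chi_1(x/R),
\]
and let $U$ solve
\begin{equation}\label{Ueq}
dU=(\Delta U+f(U)-g)\,dt+\chi Q\,dW,\qquad U(0)=m_{R+\sqrt R}.
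\end{equation}
The force $-g$ will allow us to build a subsolution of \eqref{SGL} from $U$. Subtracting $Z_{\chi Q}$ turns \eqref{Ueq} into a semilinear heat equation in $m+H^3$. It has a global solution, since $H^3$ is an algebra and the maximum principle bounds the uniform norm. In particular, $U$ is a strong solution in $m+H^1$.

Define $\eps_1$ by $2K_0\eps_1=\min(\eps_0,\frac1{10})$. Put $X_t=\Theta(U(t))$ and
\[
\tau=T\wedge\inf\{t\ge0:\ d(U(t))\ge\eps_1\text{ or }X_t\notin(R/2,2R)\}.
\]
By Proposition~\ref{phase},
\begin{equation}\label{close}
\|U(t)-m_{X_t}\|\le\tfrac1{20}\qquad\text{for }t\le\tau .
\end{equation}

\begin{lemma}\label{tube}
There is $\delta\in(0,\frac1{20}]$, independent of $R$, such that
\[
\P\bigl(d(U(\tau))=\eps_1\bigr)=O(R^{-\infty}).
\]
\end{lemma}

\begin{proof}
The Hilbert-Schmidt norm of $\chi Q:L^2\to H^4$ is $O(R^{-\beta/2})$. By Lemma~\ref{conv} and Markov's inequality, $\sup_{t\le T}\|Z_{\chi Q}(t)\|\le\delta$ outside an event of probability $O(R^{-\infty})$. Suppose that this bound holds, and take $R$ so large that $\|g\|\le6\delta$.

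Choose $t_1$ with $K_0e^{-t_1}\le\frac12$. For $s\le t\le(s+t_1)\wedge\tau$, both $U(t)$ and $\Phi_{t-s}(U(s))$ are bounded by $2$. Gronwall's lemma, applied to the equation for $U-Z_{\chi Q}$, gives
\[
\|U(t)-\Phi_{t-s}(U(s))\|\le K_1\delta
\]
with an absolute constant $K_1$. By induction, $d(U(jt_1))\le2K_1\delta$ whenever $jt_1\le\tau$. It follows that $d(U(t))\le(2K_0+1)K_1\delta$ for all $t\le\tau$. Choose $\delta$ so that this is less than $\eps_1$.
\end{proof}

We keep this $\delta$ from now on. Define
\[
\CG\psi(y)=\tfrac12a\,y^{-p}\psi''(y)-pb\,y^{-p-1}\psi'(y).
\]

\begin{proposition}\label{diffusion}
For every smooth function $\psi$ on $(0,\infty)$, as $R\to\infty$,
\begin{equation}\label{dynkin}
\E\,\psi(X_\tau/R)=\psi(1)+\frac{S_0}T\,\E\int_0^\tau\CG\psi(X_t/R)\,dt+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Only the values of $\psi$ on $[\frac12,2]$ matter, so we may take $\psi\in C_0^\infty(\R)$. Let $\zeta=\chi QW(1)$ and $\nu=\E\|\zeta\|^2$. The Gaussian variables $\zeta(x)$ and $\zeta'(x)$ vanish for $x\le R/8$, and elsewhere have variance at most $Cx^{-p}$. The embedding $W^{1,n}\subset L^\infty$ gives $\E\|\zeta\|^n\le C_nR^{1-np/2}$ for $n\ge2$, so $\nu\le C_nR^{2/n-p}$. Since $p>1$,
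\begin{equation}\label{nu}
R^{p+1}\nu^2\to0 .
\end{equation}
The second-order term in It\^o's formula for \eqref{Ueq} is the operator
\[
\CK F(u)=\tfrac12\E\,D^2F(u)[\zeta,\zeta]=\tfrac12\int S(y)\,D^2F(u)[\chi\phi_1^y,\chi\phi_1^y]\,dy .
\]
Take $F(u)=\psi(\Theta(u)/R)$ and $B=\CK F$. On $\CN_{\eps_0}$ we have $\|D^jF\|\le C/R$ for $1\le j\le6$, and hence $\|D^jB\|\le C\nu/R$ for $0\le j\le4$.

We wish to replace $B(U)$ by its value on the front. To do so, define the corrector
\[
G(u)=\int_0^\infty\bigl(B(\Phi_t(u))-B(m_{\Theta(u)})\bigr)\,dt,\qquad u\in\CN_{2\eps_1}.
\]
Its integrand equals $\int_0^1DB(m_\Theta+sw_t)[w_t]\,ds$, and the segment $m_\Theta+sw_t$ lies in $\CN_{\eps_0}$. Every term in its first three derivatives contains $w_t$ or a derivative of $w_t$ as a factor. Proposition~\ref{phase} therefore gives
\[
\|D^jG\|\le C\nu/R\qquad(0\le j\le3).
\]
For $u\in\CN_{2\eps_1}\cap(m+H^3)$, differentiation along the flow gives
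\[
DF(u)[\Delta u+f(u)]=0,\qquad DG(u)[\Delta u+f(u)]=B(m_{\Theta(u)})-B(u).
\]
Since $H^1\subset C_0(\R)$, we can apply It\^o's formula in $m+H^1$ to $F+G$ up to time $\tau$. The stochastic integral has a bounded integrand, so
\[
\E(F+G)(U(\tau))=(F+G)(U(0))+\E\int_0^\tau\bigl(B(m_{X_t})+\CK G(U)-D(F+G)(U)[g]\bigr)\,dt .
\]
Here $G=o(1)$ and $F(U(0))=\psi(1)+o(1)$. The term with $\CK G$ is at most $CT\nu^2/R$ in modulus, which tends to zero by \eqref{nu}. The term with $g$ is $O(1/R)$, since $\int_0^T\|g\|\,dt$ is bounded.

It remains to show that $TB(m_X)=S_0\,\CG\psi(X/R)+o(1)$ uniformly for $X\in[R/2,2R]$. Substitute $y=X+z$ in the integral defining $B(m_X)$. By Lemma~\ref{local}, the region $|z|>\sqrt R$ contributes $O(R^{-\infty})$. In the remaining region, $\|(1-\chi)\phi_1^y\|=O(R^{-\infty})$. Hence
\[
B(m_X)=\int_{|z|\le\sqrt R}S(X+z)\Bigl(\frac{\psi''(X/R)}{2R^2}\,\alpha(z)+\frac{\psi'(X/R)}R\,\theta(z)\Bigr)dz+O(R^{-\infty}).
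\]
In the first term, $S(X+z)=S_0X^{-p}(1+o(1))$. In the second term, $\theta$ is odd, so we may replace $S(X+z)$ by
\[
S(X+z)-S(X)=-pS_0X^{-p-1}z\,(1+o(1)).
\]
Both error terms are uniform in $X$ and $z$. The claim now follows from \eqref{ab}.
\end{proof}

\begin{corollary}\label{contract}
If $0<r<1+2pb/a$, there is $c>0$ such that $\E X_\tau^r\le(1-c)R^r$ for all large $R$.
\end{corollary}

\begin{proof}
First take $\psi(y)=(y-1)^2$. If $\tau<T$ and $d(U(\tau))<\eps_1$, then $\psi(X_\tau/R)\ge\frac14$. Lemma~\ref{tube} and \eqref{dynkin} thus give $\P(\tau<T)\le C\,\E\tau/T+o(1)$. Since also $\P(\tau=T)\le\E\tau/T$, the ratio $\E\tau/T$ is bounded away from zero for large $R$.

Now take $\psi(y)=y^r$. The function
\[
\CG\psi(y)=r\,y^{r-p-2}\bigl(\tfrac12a(r-1)-pb\bigr)
\]
is bounded above by a negative constant on $[\frac12,2]$. So \eqref{dynkin} gives the result.
\end{proof}

\section{Existence of Four Invariant Measures}\label{sec:four}

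We now state the general form of our second result.

\begin{theorem}\label{thC}
Assume \eqref{power}, and suppose that the constants \eqref{ab} satisfy
\begin{equation}\label{crit}
2pb>(p+1)a .
\end{equation}
Then each $\B_\sigma$ carries an invariant measure $\mu_\sigma$ that is Radon for the uniform norm and satisfies
\begin{equation}\label{moment}
\int\bigl(\sup\{|x|:\ |u(x)|<\tfrac14\}\bigr)^\gamma\,\mu_\sigma(du)<\infty\qquad\text{for }0<\gamma<\frac{2pb}a-p-1,
\end{equation}
with the convention $\sup\emptyset=0$. Each $\B_\sigma$ also carries an ergodic invariant measure that is Radon for the uniform norm.
\end{theorem}

Under the hypotheses of Theorem~\ref{thB}, Lemma~\ref{highfreq} gives $2pb\ge2pa>(p+1)a$. So Theorem~\ref{thC} contains Theorem~\ref{thB}.

The proof makes no attempt to describe the solution where the noise is strong. It only keeps track of the two quantities
\[
\CR(u)=\sup\{x\ge0:\ u(x)<\tfrac12\},\qquad\CD(u)=\sup\{x\ge0:\ u(x)<\tfrac14\}\le\CR(u).
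\]
Both are lower semicontinuous on the closed subspace of real functions in $\B_\rho$. We begin with a rough pathwise estimate.

\begin{lemma}\label{rough}
There are constants $\eta>0$, $t_0\ge1$ and $K_2$ with the following property. Suppose that $\xi\in\B$ is real, that $\CR(\xi)\le R$, and that $|Z|\le\eta$ on $[0,t]\times[Y,\infty)$.
\begin{itemize}
\item[\it a.] If $t\ge t_0$ and $x\ge Y+K_2$, then $u(t,x)\ge-1-\delta$.
\item[\it b.] If $x\ge\max(R,Y)+K_2(1+t)$, then $u(t,x)\ge\frac14$. If moreover $t\ge t_0$, then $u(t,x)\ge1-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y_-$ and $y_+$ solve $\dot y=f(y)-\eps$ with initial values $-14$ and $\frac12$. For small $\eps>0$ both are increasing, and there is $t_0>1$ such that $y_\pm\ge\pm1-\delta/3$ from time $t_0-1$ on. Choose $\eta\le\delta/3$ so that
\[
f(y+z)+z\ge f(y)-\eps\qquad\text{for }|y|\le14,\ |z|\le\eta .
\]
Choose $K$ with $e^{2t_0}\sqrt8/K\le\delta/3$, and put $K_2=K+1$. Lemma~\ref{comparison} then applies to $v=u-Z$ on any half-line inside $[Y,\infty)$, with comparison function $y_-$, $y_+$ or the constant $-2$.

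For part \textit{a}, first use the constant $-2$ on the time interval $[t-t_0,t-t_0+1]$. At its end, $v\ge-2-e(\sqrt8+\sqrt2)>-14$ for $x\ge Y+1$. Then use $y_-$ on $[t-t_0+1,t]$. This gives $v(t,x)\ge-1-2\delta/3$ for $x\ge Y+1+K$.

For part \textit{b}, put $x_j=\max(R,Y)+jK$ and suppose that $v(jt_0)\ge\frac12$ on $[x_j,\infty)$. This is true for $j=0$. Comparison with $y_+$ gives
\[
v(jt_0+s,x)\ge y_+(s)-\delta/3\qquad\text{for }0\le s\le2t_0,\quad x\ge x_{j+1},
\]
as long as $jt_0+s\le t$. The right side is at least $\frac12-\delta/3$, and it is at least $1-2\delta/3$ when $s\ge t_0$. This continues the induction and proves the claim.
\end{proof}

The main step transfers Corollary~\ref{contract} to the full equation.

\begin{proposition}\label{step}
Let $\gamma$ be as in \eqref{moment} and put $r=p+2+\gamma$. There are constants $c\in(0,1)$ and $C$, an integer $R_0$, and for each $R\ge R_0$ a bounded stopping time $\hat\tau_R\ge1$ of $W$, such that
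\[
\E\,\CR(u_\xi(\hat\tau_R))^r\le(1-c)R^r,\qquad\E\int_0^{\hat\tau_R}\CD(u_\xi(t))^\gamma\,dt\le CR^r
\]
for every real $\xi\in\B$ with $\CR(\xi)\le R$.
\end{proposition}

\begin{proof}
Construct $U$, $X_t$ and $\tau$ as in Section~\ref{sec:aux}, using the Wiener process $W(t_0+\cdot)-W(t_0)$. Put $\hat\tau_R=t_0+\tau$ and
\[
Y=\Bigl(\eta^{-1}\sup_{t\le t_0+T}\|\jb x^{\beta/2}Z(t)\|\Bigr)^{2/\beta}.
\]
Then $|Z|\le\eta$ on $[0,t_0+T]\times[Y,\infty)$. By Lemma~\ref{conv}, $\E Y^n\le C_nT$ for every $n$, so $\P(Y>R/8)=O(R^{-\infty})$.

By Lemma~\ref{rough}\textit{b}, both $\CR(u(\hat\tau_R))$ and $\sup_{t\le\hat\tau_R}\CD(u(t))$ are at most $R+Y+CT$. The Cauchy-Schwarz inequality then shows that the event $\{Y>R/8\}$ contributes $O(R^{-\infty})$ to both expectations, uniformly in $\xi$.

Assume from now on that $Y\le R/8$ and that $R$ is large. We claim that, for $0\le t\le\tau$ and $x\ge R/4$,
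\begin{equation}\label{sub}
u(t_0+t,x)\ge U(t,x)-h(t,x),\qquad h(t,x)=2\delta e^{-t}+e^{-(x-R/4)} .
\end{equation}
Let $\omega=u(t_0+\cdot)-U+h$. The two noises coincide for $x\ge R/4$, and $(\partial_t-\Delta)h=-h$. So in this region $\omega$ is a bounded classical solution of
\begin{equation}\label{omega}
(\partial_t-\Delta)\omega=f(u)-f(U-h)+\bigl[f(U-h)-f(U)+g-h\bigr].
\end{equation}

We check that the bracket is nonnegative. On $[R/3,3R]$ we have $g\ge2h$, and $f'\le1$ gives $f(U-h)-f(U)\ge-h$. Outside that interval we use \eqref{close} and $X_t\in[R/2,2R]$. They give $U\le-0.9$ on $[R/4,R/3]$ and $U-h\ge0.84$ on $[3R,\infty)$. In both cases $f'\le-1$ on $[U-h,U]$, so $f(U-h)-f(U)\ge h$.

Next we check the parabolic boundary. By Lemma~\ref{rough}\textit{a}, $u(t_0+t,x)\ge-1-\delta$ throughout the region. At $x=R/4$ we have $h\ge1$ and $U\le-0.9$, so $\omega\ge0$. At $t=0$ we have $h\ge2\delta$, and there are two cases. If $x\le R+K_2(1+t_0)$, then $U(0,x)\le-1+\delta$. Otherwise $u(t_0,x)\ge1-\delta$ by Lemma~\ref{rough}\textit{b}. In either case $\omega\ge0$.

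Since $f(u)-f(U-h)$ is a bounded multiple of $\omega$, the maximum principle applied to \eqref{omega} proves \eqref{sub}.

As $m(2)>0.88$, the bounds \eqref{sub} and \eqref{close} give $u(t_0+t,x)\ge\frac12$ for $x\ge X_t+2$. In other words,
\[
\CR(u(t_0+t))\le X_t+2\le(1+4/R)X_t\qquad\text{for }t\le\tau .
\]
Since $r<1+2pb/a$, Corollary~\ref{contract} yields the first assertion, with a smaller $c$. The same bound, together with Lemma~\ref{rough}\textit{b} for $t\le t_0$, gives $\CD(u(t))\le3R$ for all $t\le\hat\tau_R$. The second assertion follows because $\hat\tau_R\le t_0+R^{p+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
Choose a smooth real $\xi$ equal to $\sigma_\pm$ for $\pm x\ge1$, and let $\mu_\sigma$ be the measure $\mu_\xi$ of Lemma~\ref{KB}. It is carried by the real functions. We examine the end $x\to+\infty$ in the case $\sigma_+=1$. The other cases follow from the changes $u\mapsto-u$ and $x\mapsto-x$, which preserve all hypotheses.

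Fix $\gamma$ and $r$ as in Proposition~\ref{step}. Set $s_0=0$ and define recursively
\[
N_j=\max\bigl(R_0,\lceil\CR(u(s_j))\rceil\bigr),\qquad s_{j+1}=s_j+\hat\tau_{N_j},
\]
where $\hat\tau_{N_j}$ is computed from $W(s_j+\cdot)-W(s_j)$. This Wiener process is independent of the past at time $s_j$, so Proposition~\ref{step} applies conditionally on that past. Since $N_{j+1}^r\le(1+c/2)\CR(u(s_{j+1}))^r+C$, we obtain
\[
\E N_{j+1}^r\le(1-c/2)\,\E N_j^r+C .
\]
Hence $\sup_j\E N_j^r<\infty$. Because $s_n\ge n$,
\[
\E\int_0^n\CD(u(t))^\gamma\,dt\le\sum_{j<n}\E\int_{s_j}^{s_{j+1}}\CD(u(t))^\gamma\,dt\le C\sum_{j<n}\E N_j^r\le Cn .
\]
Lemma~\ref{KB} now gives $\int\CD^\gamma\,d\mu_\sigma<\infty$. With the corresponding bound at $-\infty$, this proves \eqref{moment}.

In particular, $\liminf_{x\to\infty}u(x)\ge\frac14$ for $\mu_\sigma$-almost every $u$. Invariance and Lemma~\ref{limits} then show that, for every $t>0$ and almost every $u$,
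\[
y_t(\tfrac14)\le\liminf_{x\to\infty}u(x)\le\limsup_{x\to\infty}u(x)\le\sup_{z\in\R}y_t(z)=(1-e^{-2t})^{-1/2}.
\]
Both outer terms tend to $1$ as $t\to\infty$. The same argument applies at $-\infty$, so $\mu_\sigma(\B_\sigma)=1$.

Finally, $\B_\sigma=\xi+C_0(\R)$ is complete and separable for the uniform norm. Its Borel $\sigma$-field for that norm is therefore generated by the point evaluations, and every probability measure on it is Radon. By Lemma~\ref{limits} the dynamics restricts to this Polish space. The ergodic decomposition of $\mu_\sigma$ then provides an ergodic invariant measure carried by $\B_\sigma$.
\end{proof}

\appendix
\section{Deterministic Estimates}

We first prove the local comparison estimate used in Lemmas~\ref{limits} and \ref{rough}. It requires no information about the solution at the endpoint of the half-line.

\begin{lemma}\label{comparison}
Let $v$ be a bounded real solution of the equation in \eqref{veq} on $[0,T]\times[x_0,\infty)$. Let $y\in C^1([0,T])$ satisfy $\dot y\le f(y+Z)+Z$ on that set. Then, for $0<t\le T$ and $x>x_0$,
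\[
v(t,x)\ge y(t)-e^t\Bigl(\frac{\sqrt8}{x-x_0}+\sqrt{\frac2t}\,\Bigr).
\]
If $v(0,\cdot)\ge y(0)$ on $[x_0,\infty)$, the term $\sqrt{2/t}$ can be omitted.
\end{lemma}

\begin{proof}
For real $s$ and $h\ge0$, we have $f(s+h)-f(s)\le h-h^3/4$. So $w=e^{-t}(y-v)$ satisfies $(\partial_t-\Delta)w\le-w^3/4$ wherever it is positive. Both $\sqrt8/(x-x_0)$ and $\sqrt{2/t}$ solve $(\partial_t-\Delta)\bar w=-\bar w^3/4$, and their sum is a supersolution.

Let $\bar w$ be this sum, or only its first term if $w(0,\cdot)\le0$. Then $w-\bar w$ is bounded above, has nonpositive upper limit at the parabolic boundary, and is a subsolution of the heat equation wherever it is positive. The maximum principle gives $w\le\bar w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{phase}]
We use the Lyapunov-Perron method. Let $\mathscr W$ be the Banach space of continuous maps $w:[0,\infty)\to C_0(\R)$ with norm $\sup_te^t\|w(t)\|$. Put
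\[
M(X,w)=f(m_X+w)-f(m_X)-f'(m)w .
\]
This is a polynomial in $w$ without constant term, whose coefficients are smooth in $X$ for the uniform norm. It therefore defines a smooth map $\R\times\mathscr W\to\mathscr W$, which vanishes at $(0,0)$ together with its derivative. Given $u\in m+C_0(\R)$, consider the system
\begin{align*}
w(t)&=e^{At}(1-P)(u-m_X)+\int_0^te^{A(t-s)}(1-P)M(X,w(s))\,ds-\int_t^\infty PM(X,w(s))\,ds,\\
0&=\Bigl(m',\ u-m_X+\int_0^\infty M(X,w(s))\,ds\Bigr).
\end{align*}
Any solution satisfies $w(0)=u-m_X$ and $\partial_tw=Aw+M$ in the mild sense. Hence $\Phi_t(u)=m_X+w(t)$.

By \eqref{gap}, the system is a smooth equation with values in $\mathscr W\times\R$. For $u=m$ it has the solution $(w,X)=(0,0)$. Its linearization there with respect to $(w,X)$ is $(w,X)\mapsto(w,NX)$, which is invertible. The implicit function theorem gives a smooth solution $(w(u),\Theta(u))$ on a ball around $m$. After shrinking the ball, its first six derivatives are bounded, and $\|w(u)\|_{\mathscr W}\le K_0\|u-m\|$.

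Translate this construction to each $m_X$. The number $\Theta(u)$ is characterized by $\Phi_t(u)\to m_{\Theta(u)}$, so the local definitions agree on overlaps. This characterization also shows that $\Theta$ is equivariant and constant along the flow.

Differentiating the second equation of the system gives the first formula in \eqref{derivs}. For the second formula, differentiate $\Theta\circ\Phi_t=\Theta$ twice at $m$. Since $D\Theta(m)e^{At}=D\Theta(m)$ and $f''(m)=-6m$, we find
\[
D^2\Theta(m)[g,g]=D^2\Theta(m)[e^{At}g,e^{At}g]+\frac6N\int_0^t\bigl(mm',(e^{As}g)^2\bigr)\,ds .
\]
As $t\to\infty$, the first term on the right tends to a multiple of $D^2\Theta(m)[m',m']$. Differentiating $\Theta(m_X)=X$ twice shows that this quantity equals $(m',m'')/N=0$.
\end{proof}

\end{document}
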